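\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\exampleend}{\unskip\nobreak\hfill\ensuremath{\triangle}}

\title{Substrate hypergraph cycles:\\
unique steady states and persistence\\
from three extremal choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joshi and Nguyen proved that every Henri--Michaelis--Menten realization of a
substrate hypergraph cycle, however its enzymes are shared, is injective, is
persistent, and has exactly one steady state in each positive stoichiometric
compatibility class.  We give a short elementary proof of their full theorem.
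Two states of a class differ by a change in the intermediates and by a
potential on the reactions.  A maximum of the potential gives injectivity.  A
minimum gives strict positivity at all positive times, and persistence follows
by compactness.  The steady state is the state at which the slowest rate is as
fast as possible.  The proof needs no fixed-point theorem, no theorem on
siphons, and no lemma on signed graphs.  It also yields a max--min formula for
the steady-state flux.
\end{abstract}

\section{Introduction}\label{sec:intro}

The substrate conversions of a biochemical pathway are often better documented
than the enzymes that carry them out.  The missing information can matter,
since reactions that compete for an enzyme may acquire several steady
states~\cite{FeliuWiuf2012}.  Joshi and Nguyen~\cite{JN} found a class of
pathways in which no pattern of competition can affect the existence or
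uniqueness of the steady state, or drive a species to extinction.  The purpose
of this paper is to give a simpler proof of their result.

A typical member of the class is phosphorylation with regeneration of ATP,
\begin{equation}\label{eq:atp}
  \rho_1:X+\mathrm{ATP}\to X_p+\mathrm{ADP},\qquad
  \rho_2:X_p\to X,\qquad
  \rho_3:\mathrm{ADP}\to\mathrm{ATP}.
\end{equation}
Here each substrate has one producer and one consumer, and a chain of
reactions leads from any substrate to any other.  Such a system is called a
\emph{substrate hypergraph cycle}.  Its \emph{Henri--Michaelis--Menten (HMM)
realization} replaces each reaction $\rho\colon t_\rho\to h_\rho$ by the steps
\[
  E+t_\rho\;\rightleftarrows\;C_\rho\;\longrightarrow\;E+h_\rho,
\]
where the enzyme $E$ may serve other reactions as well, or may be missing.
Mass action gives a system $\dot u=f(u)$.  A stoichiometric compatibility class
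is \emph{positive} when it meets the open orthant.  Full definitions are in
Sections~\ref{sec:hypergraph} and~\ref{sec:mech}.

\begin{theorem}[Main theorem; Joshi and Nguyen {\cite[Theorem~1.1]{JN}}]
\label{thm:main}
Consider an HMM realization of a finite substrate hypergraph cycle, with an
arbitrary enzyme assignment and arbitrary positive rate constants, and let
$\mathcal C$ be a positive stoichiometric compatibility class.  Then:
\begin{enumerate}
\item $\mathcal C$ has exactly one steady state, and that state is strictly
  positive;
\item a trajectory with $u(0)\in\mathcal C$ is strictly positive at every time
  $t>0$, and so is each of its $\omega$-limit points; hence the realization is
  persistent;
\item $f$ is injective on the set of strictly positive states of $\mathcal C$.
\end{enumerate}
\end{theorem}

One identity carries the proof.  For two states of a class there is a number
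$\xi_\rho$ for each reaction such that
\[
  \Delta x_X=\xi_\eta-\xi_\rho-\Delta c_\rho
\]
whenever $\eta$ produces and $\rho$ consumes the substrate $X$.  Here
$\Delta x_X$ and $\Delta c_\rho$ are the changes in the concentrations of $X$
and $C_\rho$.  We use it together with three extremal choices.  For
injectivity we take a reaction with the largest $\xi_\rho$.  For existence we
take a state that maximizes the slowest rate.  For positivity we take the
smallest $\xi_\rho$ among the reactions whose intermediate is absent.  Nothing
else is needed beyond compactness and the basic facts about ordinary
differential equations recalled in Section~\ref{sec:scc}.

\subsection{Related work}\label{sec:related}

\paragraph{Frameworks.}
Hypergraph cycles, their dual graphs, and the conserved totals in
Lemma~\ref{lem:compact} come from~\cite{JN}, which contains the only earlier
proof of Theorem~\ref{thm:main} that we know.  In Petri net language the dual
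graph is a marked graph, and describing states by firing counts at the nodes is
classical there~\cite{CommonerEtAl1971}.  The sum $x_X+c_\rho$ is the total
substrate of Borghans, de~Boer, and Segel~\cite{BorghansEtAl1996}.  The numbers
$\xi_\rho$ are extents of reaction, which Angeli, De~Leenheer, and
Sontag~\cite{AngeliSontag2008,ADS2010} used to prove convergence through
monotonicity; the largest and smallest extents already play a role
in~\cite{AngeliSontag2008}.  Joshi and Nguyen apply that theory only to
unshared enzymes, because sharing destroys cooperativity
\cite[Section~6]{JN}.  Our observation is that comparing extents still works
under sharing, once all intermediates are known to move in the same direction.

\paragraph{Steady states (parts 1 and 3).}
General criteria for injectivity are given
in~\cite{CraciunFeinberg2005,ShinarFeinberg2012}.  Our proof begins as
\cite[Proposition~5.3]{JN} does, by showing that all catalytic fluxes change by
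the same amount.  That proof continues with logarithmic ratios, a lemma that
extracts a nonnegative cycle from a signed graph by way of strongly connected
components \cite[Lemma~A.2]{JN}, and the conservation law of the extracted
cycle.  We replace these three steps by looking at a maximum of $\xi$.
Existence is obtained in~\cite{JN} from Brouwer's theorem and a separate
exclusion of boundary steady states.  We adapt instead Wielandt's max--min
proof of the Perron--Frobenius theorem~\cite{Wielandt1950}, which produces an
interior point directly.

\paragraph{Persistence (part 2).}
Angeli, De~Leenheer, and Sontag~\cite{ADS2007} showed that the zero set of a
boundary $\omega$-limit point is a siphon and that siphons define invariant
faces.  Joshi and Nguyen combine these results with two more applications of
Brouwer's theorem, one for persistence and one for positivity at positive times
\cite[Lemmas~5.9 and~5.11]{JN}.  For enzyme-catalyzed cycles of one-substrate
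reactions, persistence was already covered
by~\cite{PerezMillanDickenstein2018}.  We prove positivity first and read off
both persistence and boundary exclusion from it.  We borrow from~\cite{ADS2007}
the remark that a species with zero concentration and zero derivative is not
being produced.  Positivity from boundary initial data goes back to
Vol'pert~\cite{Volpert1972}, and its connection with persistence was developed
by Gnacadja~\cite{Gnacadja2011}.  No theorem of the works cited in this section
is used in the proof.

\subsection{Organization}

Sections~\ref{sec:hypergraph} and~\ref{sec:mech} set up the model and derive
the identity above.  The three extremal arguments and the proof of
Theorem~\ref{thm:main} occupy Section~\ref{sec:proof}.
Section~\ref{sec:extensions} records the flux formula and the case of higher
stoichiometric coefficients, and Section~\ref{sec:discussion} comments on the
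scope of the method.

\section{Substrate hypergraphs and cycles}\label{sec:hypergraph}

We keep the terminology of~\cite{JN}.  A \emph{substrate hypergraph} has a
finite set $\mathcal S$ of substrates and a finite nonempty set $\mathcal R$ of
reactions $\rho\colon t_\rho\to h_\rho$.  The \emph{tail} $t_\rho$ and the
\emph{head} $h_\rho$ are nonempty multisets of substrates, written as sums.

\begin{definition}[Cycle]\label{def:cycle}
A \emph{cycle} is a substrate hypergraph with two properties.
\begin{enumerate}
\item Each substrate belongs to exactly one tail and exactly one head, both
  times with multiplicity one.
\item Any two substrates $X,Y$ are joined by a path
  $X=X_0,\rho_1,X_1,\ldots,\rho_n,X_n=Y$ with $X_{i-1}\in t_{\rho_i}$ and
  $X_i\in h_{\rho_i}$.
\end{enumerate}
\end{definition}

Write $X\colon\eta\to\rho$ when $X\in h_\eta$ and $X\in t_\rho$.  This makes the
substrates the edges of a directed graph on $\mathcal R$, the \emph{dual graph},
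in which loops and parallel edges may occur.  The edges into $\rho$ are the
members of $t_\rho$, so there is at least one.  The dual graph is strongly
connected, since a path from a member of $h_\eta$ to a member of $t_\rho$ is a
directed walk from $\eta$ to $\rho$.  Thus every edge lies on a directed cycle,
and every nonempty proper subset of $\mathcal R$ has an edge entering it and an
edge leaving it.

\section{Henri--Michaelis--Menten realizations}\label{sec:mech}

\subsection{Enzyme assignment and mass-action kinetics}

Fix a cycle.  An \emph{enzyme assignment} gives each reaction $\rho$ an index
$\sigma(\rho)\in\{0,1,\ldots,m\}$, in such a way that
$\mathcal R_a\coloneqq\sigma^{-1}(a)$ is nonempty for $1\le a\le m$.  The
\emph{HMM realization} consists of the steps
\[
  E_{\sigma(\rho)}+t_\rho
  \;\underset{k_\rho^-}{\overset{k_\rho^+}{\rightleftarrows}}\;C_\rho
  \;\xrightarrow{\,k_\rho\,}\;E_{\sigma(\rho)}+h_\rho
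  \qquad(\rho\in\mathcal R)
\]
with positive rate constants.  The enzymes $E_1,\ldots,E_m$ and the
intermediates $C_\rho$ are distinct new species, and $E_0$ stands for no enzyme.
A \emph{state} is a nonnegative vector $u=(x,e,c)$ of substrate, enzyme, and
intermediate concentrations.  Put $e_0\coloneqq1$ and
$x^{t_\rho}\coloneqq\prod_{X\in t_\rho}x_X$, and attach to each reaction two
\emph{rates}, the catalytic flux and the effective binding rate:
\[
  J_\rho\coloneqq k_\rho c_\rho,
  \qquad
  V_\rho\coloneqq\frac{k_\rho k_\rho^+}{k_\rho^-+k_\rho}\,
     e_{\sigma(\rho)}x^{t_\rho}.
\]
For $\rho\in\mathcal R$, $X\colon\eta\to\rho$, and $1\le a\le m$, the mass-action
equations $\dot u=f(u)$ are
\begin{alignat}{2}
  \dot c_\rho&=k_\rho^+e_{\sigma(\rho)}x^{t_\rho}-(k_\rho^-+k_\rho)c_\rho
    &&=(1+k_\rho^-/k_\rho)(V_\rho-J_\rho),\label{eq:c}\\
  \dot x_X&=k_\eta c_\eta+k_\rho^-c_\rho-k_\rho^+e_{\sigma(\rho)}x^{t_\rho}
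    &&=J_\eta-J_\rho-\dot c_\rho,\label{eq:x}\\
  \dot e_a&=\sum_{\rho\in\mathcal R_a}
      \bigl((k_\rho^-+k_\rho)c_\rho-k_\rho^+e_ax^{t_\rho}\bigr)
    &&=-\sum_{\rho\in\mathcal R_a}\dot c_\rho.\label{eq:e}
\end{alignat}
In particular, a state at which all the rates $J_\rho$ and $V_\rho$ have one
common value is a steady state.

\subsection{Stoichiometric compatibility classes}\label{sec:scc}

Let $\mathcal W$ be the span of the reaction vectors of all the steps.  The
\emph{stoichiometric compatibility class} of a state $u$ is the set of states in
$u+\mathcal W$.

\begin{lemma}[Moves within a class]\label{lem:moves}
A vector $(\Delta x,\Delta e,\Delta c)$ lies in $\mathcal W$ if and only if, for
some \emph{potential} $\xi\in\mathbb R^{\mathcal R}$,
\begin{equation}\label{eq:move}
  \Delta x_X=\xi_\eta-\xi_\rho-\Delta c_\rho\quad(X\colon\eta\to\rho),
  \qquad
  \Delta e_a=-\sum_{\rho\in\mathcal R_a}\Delta c_\rho\quad(1\le a\le m).
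\end{equation}
\end{lemma}
\begin{proof}
The steps of reaction $\rho$ span the same space as
$C_\rho-E_{\sigma(\rho)}-t_\rho$ and $h_\rho-t_\rho$.  Give these vectors the
coefficients $\Delta c_\rho$ and $\xi_\rho$, sum over $\rho$, and read off the
coordinates.
\end{proof}

\begin{example}[ATP regeneration]
In~\eqref{eq:atp} the two reactants of $\rho_1$ change by
$\xi_2-\xi_1-\Delta c_1$ and $\xi_3-\xi_1-\Delta c_1$.  If $\Delta c_1\ge0$ and
$\xi_1$ is the largest value of the potential, neither of them increases.  A
maximum of $\xi$ thus controls all reactants of a reaction at once.
\exampleend
\end{example}

\begin{lemma}[Compactness]\label{lem:compact}
The enzyme totals $e_a+\sum_{\rho\in\mathcal R_a}c_\rho$ are constant on each
class, and each class is compact.
\end{lemma}
\begin{proof}
The first claim is the second half of~\eqref{eq:move}.  The sum of
$x_X+c_\rho$ over the edges $X\colon\eta\to\rho$ of a directed cycle is also
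constant on a class, because the differences $\xi_\eta-\xi_\rho$ telescope.
Every concentration occurs in an enzyme total or in such a sum, so the class is
bounded.  It is closed by definition.
\end{proof}

The polynomial field $f$ takes values in $\mathcal W$, and $f_i(u)\ge0$ at every
state with $u_i=0$.  As for any mass-action system, each class is therefore
forward invariant.  Since the class is compact, solutions in it exist for all
$t\ge0$.  They depend continuously on their initial states.

\section{Existence, uniqueness, and persistence}\label{sec:proof}

Fix an HMM realization of a cycle and a positive class $\mathcal C$.

\subsection{Uniqueness}

\begin{proposition}[Injectivity]\label{prop:injective}
If $u,u'\in\mathcal C$ are strictly positive and $f(u)=f(u')$, then $u=u'$.
\end{proposition}
\begin{proof}
Let $\Delta$ denote the change from $u$ to $u'$.  Equation~\eqref{eq:c} gives
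$\Delta V_\rho=\Delta J_\rho$, and~\eqref{eq:x} gives
$\Delta J_\eta=\Delta J_\rho$ along every edge.  So all the rates change by the
same amount $\delta$, and by symmetry we may take $\delta\ge0$.  Let $\xi$ be a
potential for $u'-u$.  We have $\Delta c\ge0$, and hence $\Delta e\le0$
by~\eqref{eq:move}.

Let $A$ be the set of reactions at which $\xi$ is largest, and let $\rho\in A$.
For every edge $X\colon\eta\to\rho$,
\begin{equation}\label{eq:max}
  \Delta x_X=(\xi_\eta-\xi_\rho)-\Delta c_\rho\le0.
\end{equation}
Thus $V_\rho$ is a product of positive factors none of which increases, while
$\Delta V_\rho=\delta\ge0$.  It follows that $\delta=0$ and that no factor
changes.  So $\Delta c=0$, and equality in~\eqref{eq:max} gives $\eta\in A$.
Since no edge enters $A$ from outside, $A=\mathcal R$.  Now $\xi$ is constant and
$\Delta c=0$, so $u'=u$ by~\eqref{eq:move}.
\end{proof}

\subsection{Existence}

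Denote the slowest rate at a state $u$ by
\[
  \Phi(u)\coloneqq\min_{\rho\in\mathcal R}\min\{J_\rho(u),V_\rho(u)\}.
\]
This continuous function attains a maximum on the compact set $\mathcal C$.

\begin{proposition}[Existence]\label{prop:existence}
Every maximizer of $\Phi$ on $\mathcal C$ is strictly positive and has all its
rates equal.  It is therefore a steady state.
\end{proposition}
\begin{proof}
Each concentration is a factor of some rate, so $\Phi>0$ exactly at the strictly
positive states.  Hence the maximum $\lambda$ is positive, and every maximizer is
strictly positive.

Call a rate \emph{slack} if it exceeds $\lambda$, and suppose that some maximizer
has a slack rate.  We move it within $\mathcal C$ by choosing $\Delta c$ and $\xi$
in~\eqref{eq:move}.  Each move is taken so small that the state stays strictly
positive and slack rates stay slack.

\smallskip
\noindent\emph{Step 1: make some $V_\rho$ slack.}
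If $J_\rho$ is slack, decrease $c_\rho$, keeping the other intermediates fixed
and $\xi=0$.  No substrate or free enzyme decreases, and the substrates in
$t_\rho$ increase.  The result is a maximizer at which $V_\rho$ is slack.  So we
may assume that $A\coloneqq\{\rho:V_\rho>\lambda\}$ is nonempty.

\smallskip
\noindent\emph{Step 2: make every $V_\rho$ slack.}
If $A\ne\mathcal R$, take $\Delta c=0$, with $\xi=\varepsilon>0$ on $A$ and
$\xi=0$ elsewhere.  Only substrates change.  For an edge $X\colon\eta\to\rho$
with $\rho\notin A$ we have $\Delta x_X=\xi_\eta\ge0$, strictly if $\eta\in A$.
Some edge leaves $A$, so the result is a maximizer with a larger set $A$.  Repeat
until $A=\mathcal R$.

\smallskip
\noindent\emph{Step 3: make every $J_\rho$ slack.}
Increase every $c_\rho$, with $\xi=0$.  All rates now exceed $\lambda$, contrary
to the definition of $\lambda$.
\end{proof}

\subsection{Persistence and boundary exclusion}

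\begin{proposition}[Instant positivity]\label{prop:positive}
If $u(0)\in\mathcal C$ and $t>0$, then $u(t)$ is strictly positive.
\end{proposition}
\begin{proof}
Write $u(t)=(x,e,c)$, and fix a strictly positive state
$\bar u=(\bar x,\bar e,\bar c)$ of $\mathcal C$.  A concentration that vanishes at
time $t$ has a minimum at an interior point of $[0,\infty)$, so its derivative
vanishes there too.  This has three consequences.
\begin{enumerate}
\item[(a)] Every $e_a$ is positive.  Otherwise~\eqref{eq:e} would give $c_\rho=0$
  for all $\rho\in\mathcal R_a$, and the enzyme total, which is positive at
  $\bar u$, would be zero.
\item[(b)] If $x_X=0$ for an edge $X\colon\eta\to\rho$, then $c_\eta=0$,
  by~\eqref{eq:x}.
\item[(c)] If $c_\rho=0$, then $x_X=0$ for some edge $X$ into $\rho$,
  by~\eqref{eq:c} and~(a).
\end{enumerate}
By (a) and (b), it suffices to show that no $c_\rho$ vanishes.  Suppose
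otherwise.  Let $\xi$ be a potential for $u(t)-\bar u$, and among the reactions
with $c_\rho=0$ choose one with the smallest $\xi_\rho$.  By (c) and (b) there is
an edge $X\colon\eta\to\rho$ with $x_X=0$ and $c_\eta=0$.  But~\eqref{eq:move}
gives
\[
  \xi_\eta-\xi_\rho=\Delta x_X+\Delta c_\rho=-\bar x_X-\bar c_\rho<0,
\]
contrary to the choice of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~3 is Proposition~\ref{prop:injective}.  For part~1, a steady state exists in
$\mathcal C$ by Proposition~\ref{prop:existence}.  Every steady state in
$\mathcal C$ is a constant trajectory, so it is strictly positive by
Proposition~\ref{prop:positive}, and then part~3 shows that there is only one.

For part~2, positivity at $t>0$ is Proposition~\ref{prop:positive}.  The image
$K$ of $\mathcal C$ under the continuous map $u(0)\mapsto u(1)$ is therefore a
compact subset of the open orthant.  For $t\ge1$ we have $u(t-1)\in\mathcal C$,
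so $u(t)\in K$.  Hence $K$ contains every $\omega$-limit point.
\end{proof}

\section{Extensions}\label{sec:extensions}

\subsection{A formula for the flux}

\begin{corollary}[Max--min formula]\label{cor:flux}
The steady state of a positive class $\mathcal C$ is the unique maximizer of
$\Phi$ on $\mathcal C$, and the common value of its catalytic fluxes is
\[
  \lambda=\max_{u\in\mathcal C}\ \min_{\rho\in\mathcal R}\
  \min\{J_\rho(u),V_\rho(u)\}.
\]
The flux $\lambda$ does not decrease when some $k_\rho^+$ or $k_\rho$ is raised,
when some $k_\rho^-$ is lowered, or when any species is added to the initial
state.
\end{corollary}
\begin{proof}
The first sentence combines Proposition~\ref{prop:existence} with uniqueness.
The stated changes of rate constants leave $\mathcal C$ fixed and decrease no
rate at any state.  Adding a vector $w\ge0$ maps $\mathcal C$ into the new class,
and $\Phi(u+w)\ge\Phi(u)$.
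\end{proof}

On the open orthant $\log\Phi$ is a minimum of concave functions.  The steady
state is thus the solution of a convex optimization problem.

\subsection{Higher stoichiometric coefficients}

In a \emph{weighted cycle} \cite[Section~8]{JN}, the substrate
$X\colon\eta\to\rho$ may have any positive multiplicities $\alpha_X$ in $h_\eta$
and $\beta_X$ in $t_\rho$, provided that some strictly positive
$v\in\mathbb R^{\mathcal R}$ satisfies $\alpha_Xv_\eta=\beta_Xv_\rho$ on every
edge.  Now $x^{t_\rho}=\prod_{X\in t_\rho}x_X^{\beta_X}$, the product running over
distinct substrates.  Divide $J_\rho$ and $V_\rho$ by $v_\rho$, and use the vector
$v_\rho(h_\rho-t_\rho)$ in the proof of Lemma~\ref{lem:moves}.  Then $\dot c_\rho$
is still a positive multiple of $V_\rho-J_\rho$, the enzyme equations are
unchanged, and
\[
  \dot x_X=\beta_X\bigl(v_\rho(J_\eta-J_\rho)-\dot c_\rho\bigr),
  \qquad
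  \Delta x_X=\beta_X\bigl(v_\rho(\xi_\eta-\xi_\rho)-\Delta c_\rho\bigr).
\]
In Lemma~\ref{lem:compact}, sum $(x_X/\beta_X+c_\rho)/v_\rho$ around a directed
cycle.  The new positive factors alter no sign in Section~\ref{sec:proof}, so the
same proof gives Theorem~\ref{thm:main} for weighted cycles.  This recovers
\cite[Theorem~8.5]{JN}.

\section{Discussion}\label{sec:discussion}

The proof shows why the enzyme assignment is irrelevant to
Theorem~\ref{thm:main}.  Within a class the free enzymes are determined by the
intermediates and do not depend on the potential.  In every comparison made in
Propositions~\ref{prop:injective} and~\ref{prop:existence}, either no intermediate
decreases or no intermediate increases.  The free enzymes can then move only in
the opposite direction, whichever reactions share them.  In
Proposition~\ref{prop:positive} an enzyme enters only through the positivity of
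its total.

The persistence obtained is uniform: all trajectories of a positive class,
including those that start on its boundary, lie in one compact subset of the open
orthant from time~$1$ onward.  The method says nothing about convergence, since
along a trajectory some intermediates may rise while others fall.  Indeed, Joshi
and Nguyen prove convergence for unshared enzymes and construct stable
oscillations with a shared one \cite[Theorems~1.2 and~1.3]{JN}.  Those results,
and their treatment of longer chains of intermediates, are separate from
Theorem~\ref{thm:main} and are not reproved here.

\end{document}
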